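\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hol}{hol}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Tangential vector fields at minimal points]{Classification of the
tangential holomorphic vector fields vanishing at a minimal point of
infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32M05; Secondary 32H50, 32M25, 32V40.}
\keywords{Holomorphic vector field, real hypersurface, infinite type point,
stability group, saddle-node.}

\begin{abstract}
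We determine the holomorphic vector fields tangent to a smooth real
hypersurface in $\CC^2$ and vanishing at a point of infinite type, assuming
only that the hypersurface contains no complex curve through the point. They
are the linearizable rotations and the saddle-nodes of an explicit family of
formal classes, and all of these occur. The local automorphisms are determined
by their eigenvalues. For a class of infinite type germs in $\CC^{n+1}$ we show
that the stability group embeds in $U(n)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,0)$ be a germ of a $\mathcal C^\infty$ real hypersurface in
$\CC^{n+1}$. A holomorphic vector field $X$ is called {\it tangent} to $M$ when
the flow of $X+\overline X$ preserves $M$. We write $\hol_0(M,0)$ for the real
Lie algebra of germs of such fields with $X(0)=0$, and $\Aut(M,0)$ for the group
of germs of biholomorphisms of $(\CC^{n+1},0)$ preserving $M$. In suitable linear
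coordinates $(z,w)\in\CC^n\times\CC$, $w=u+iv$, the germ has an equation
\begin{equation}\label{def}
\rho:=u+P(z)+vQ(z,v)=0,
\end{equation}
where $P,Q$ are smooth, $P(0)=0$, $dP(0)=0$ and $Q(0,0)=0$.

Greene and Krantz \cite{GK} conjectured that automorphism orbits of a smoothly
bounded pseudoconvex domain accumulate only at boundary points of finite type.
This led Kim and Ninh \cite{KN} to the following question.

\begin{problem}\label{prob}
Describe $\hol_0(M,0)$ when $0$ is a point of infinite type and $M$ is not Levi
flat.
\end{problem}

Following work of Byun, Joo and Song \cite{BJS}, they showed for $n=1$ that only
rotations occur, provided that
\begin{itemize}
\item[(1)] $P(z)>0$ for $z\ne0$,
\item[(2)] $P$ is {\it flat}, that is, vanishes to infinite order at $0$,
\item[(3)] the Taylor series of $Q(z,0)$ has no harmonic terms.
\end{itemize}
Under (1) and (2) alone, Ninh, Chu and Mai \cite{NCM} proved that
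$\dim\hol_0(M,0)\le1$. Ninh \cite{N} described the pairs $(M,X)$ when $Q$ is in
addition real-analytic, and asked whether there are other smooth examples.
Hayashimoto and Ninh \cite{HN} treated the case $Q=0$, with (1) weakened to the
condition that $\{0\}$ be a component of the zero set of $P$. For real-analytic
hypersurfaces in $\CC^2$ the problem was solved by Kol\'a\v r, Kossovskiy and
Lamel \cite{KKL}; there a point of infinite type always lies on a complex curve
in $M$.

We solve Problem \ref{prob} in $\CC^2$ for every smooth germ that contains no
complex curve through $0$. Nothing is assumed about $P$ or $Q$, and no
holomorphic curve need have infinite order contact with $M$. Here is one
consequence.

\begin{theorem}\label{T0}
Let $n=1$. Suppose that $P$ is flat and does not vanish identically on any
sector $\{0<|z|<r,\ \alpha_1<\arg z<\alpha_2\}$. If $0\ne X\in\hol_0(M,0)$, then
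in suitable holomorphic coordinates $X=i\beta z\partial_z$ with
$\beta\in\RR^*$, and $\rho(z,w)=\rho(|z|,w)$.
\end{theorem}

In particular, under (1) and (2) the answer to Ninh's question is that all
examples, his own included, are biholomorphic to rotationally symmetric ones.

From \cite{KN} we take the formal curve of Section 3 and the idea of integrating
$\log P$ along trajectories. Lemma \ref{contr}(i) and the use of petals on the
line $\{w=0\}$ go back to \cite{HN}. The other borrowed tools are credited where
they are used.

\section{Main results}

The origin is of {\it infinite type} \cite{D} if the quotients
$\operatorname{ord}(\rho\circ\gamma)/\operatorname{ord}\gamma$ are unbounded as
$\gamma$ ranges over nonconstant holomorphic germs
$(\CC,0)\to(\CC^{n+1},0)$. A germ in $\CC^2$ is {\it minimal} if it contains no
complex curve through $0$. For $f\in\Aut(M,0)$, let $\Lambda(f)\in GL_n(\CC)$ be
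the restriction of $df(0)$ to $T^c_0M=\{w=0\}$, and let $\mu(f)\in\RR^*$ be the
multiplier of $df(0)$ on $T_0M/T^c_0M$.

\begin{theorem}\label{T1}
Let $(M,0)\subset\CC^2$ be smooth, minimal and of infinite type. Then
$f\mapsto(\Lambda(f),\mu(f))$ is an injective homomorphism of $\Aut(M,0)$ into
$S^1\times\RR^*$. In particular $\Aut(M,0)$ is abelian, and its elements are
determined by their $1$-jets.
\end{theorem}

The classification is as follows.

\begin{theorem}\label{T2}
Let $X\ne0$ be a germ of a holomorphic vector field vanishing at $0\in\CC^2$.
Then $X$ is tangent to some smooth minimal germ $(M,0)$ of infinite type if and
only if one of the following holds:
\begin{itemize}
\item[(a)] $X$ is holomorphically conjugate to $i\beta z\partial_z$, with
$\beta\in\RR^*$;
\item[(b)] $X$ is formally conjugate to
$$
\mu\Big(\frac{z^{k+1}}{1+\nu z^k}\,\partial_z+w\partial_w\Big),
\qquad \mu\in\RR^*,\quad k\ge1,\quad \nu\in\CC .
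$$
\end{itemize}
For every such $M$ we have $\hol_0(M,0)=\RR X$. In case {\rm(a)} there are
holomorphic coordinates in which $X=i\beta z\partial_z$, $P$ is flat and
$\rho(z,w)=\rho(|z|,w)$. In case {\rm(b)} the Levi form vanishes on an open
subset of $M$ of density one at $0$; moreover, in any coordinates in which $P$
is flat, $P$ vanishes on a sector.
\end{theorem}

Theorem \ref{T2} contains Theorem \ref{T0}, since a germ with flat $P\ne0$ is
minimal (Section 3.1). It also shows that only rotations occur at a minimal
point of infinite type if the Levi nondegenerate points are dense in $M$.

Conditions (1) and (2) make sense in every dimension, and they suffice there
too.

\begin{theorem}\label{T3}
Let $n\ge1$ and let $M\subset\CC^{n+1}$ satisfy {\rm(1)} and {\rm(2)}. Then
$\Lambda$ maps $\Aut(M,0)$ injectively into a conjugate of $U(n)$. Hence
$\hol_0(M,0)$ embeds in $\mathfrak u(n)$ and has dimension at most $n^2$. A field
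in $\hol_0(M,0)$ that induces a periodic flow on $T_0^cM$ is holomorphically
linearizable.
\end{theorem}

The bound $n^2$ is attained by $u+e^{-1/|z|^2}=0$.

\begin{remark}
The change of coordinates in Theorem \ref{T0} is needed even under (3), and may
involve both variables. The germ $\re(w+zw^2)+e^{-1/|z|^2}=0$ satisfies
(1)--(3), and the field $iz\partial_z-izw^2(1+2zw)^{-1}\partial_w$ is tangent to
it. So \cite[Theorem 3]{KN} has to be read up to such a change. We do not use
that theorem.
\end{remark}

\begin{remark}
We do not solve Problem \ref{prob} at smooth nonminimal points (see Example
\ref{E2}), nor for $n\ge2$ beyond Theorem \ref{T3}. Our maps are holomorphic in a
full neighborhood of $0$, so the results do not settle the Greene--Krantz
conjecture.
\end{remark}

\begin{example}\label{E1}
{\it Case {\rm(b)} occurs with $Q=0$, $P\ge0$ flat and $M$ pseudoconvex.} Let
$c(y)$ be the convolution of $\mathbf 1_{[0,\pi]}(y)\sin y$ with a nonzero test
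function $\chi\ge0$. Then $c\ge0$ has compact support and
$c''+c=\chi(y)+\chi(y-\pi)\ge0$. For small $z\neq0$ write $-1/z=x+iy$. Put
$P=e^xc(y)$ where $x<0$, and $P=0$ elsewhere. This function is smooth, flat,
subharmonic and not identically zero. For $\rho=u+P$ and
$X=z^2\partial_z+w\partial_w$ we have $(X+\overline X)\rho=\rho$. Thus the
hypothesis on sectors in Theorem \ref{T0} cannot be weakened to $P\ne0$.
\end{example}

\begin{example}\label{E2}
{\it Without minimality, the zero set of $X$ can contain any plane curve
singularity.} Let $\{h=0\}$ be a curve germ, in coordinates in which none of its
tangent lines is real. Then $p(z,w)=h(z,w)\overline{h(\bar z,\bar w)}$ is positive
on $\RR^2\setminus\{0\}$ near $0$. Let $X=p\,\partial_z$. For small $\epsilon$ and
large $j$, the segment $[-\epsilon,\epsilon]\times\{1/j\}$ lies on a trajectory.
Near it, $w$ and $\im T$, where $T=\int_0^zdz/p$, are constant along the flow. So
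there are smooth invariant functions $\chi_j$ on $\{|z|<\epsilon\}$, supported in
disjoint thin tubes about the segments and equal to $1-(\im T)^2$ in thinner
tubes. If $\epsilon_j\downarrow0$ fast enough, then
$v=\sum\epsilon_j\chi_j$ defines a smooth invariant hypersurface containing
$\{w=0\}$. It is Levi nondegenerate at the points $(0,1/j+i\epsilon_j)$.
\end{example}

\begin{example}\label{E3}
{\it In Theorem \ref{T3}, a field with nonperiodic linear part need not be
linearizable.} Let $n=3$. Choose an irrational $\alpha$ and positive integers
$p_j,q_j$ such that $m_j=p_j+q_j$ increases strictly and
$|p_j-\alpha q_j|\le e^{-m_j^3}$. Put
$$
\psi=\sum_je^{m_j^2w}z_1^{p_j}z_2^{q_j},\qquad
Y=iz_1\partial_{z_1}-i\alpha z_2\partial_{z_2},\qquad
X=Y-(Y\psi)\partial_{z_3}.
$$
The function $\psi$ is smooth on $\{u\le0\}$ near $0$, its Taylor series
diverges, and $Y\psi$ extends to an entire function. The equation
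$$
u+\exp\big(-1/(|z_1|^2+|z_2|^2+|z_3+\psi|^2)\big)=0
$$
defines a germ in $\{u\le0\}$ satisfying (1) and (2), to which $X$ is tangent.
A linearization would give a holomorphic first integral $\Phi$ with
$d\Phi(0)=dz_3$. Since $\alpha$ is irrational, formally
$\Phi=\Phi_0(z_3+\psi,w)$, where $\Phi_0=\Phi|_{z_1=z_2=0}$. The implicit
function theorem would then make $\psi$ convergent.
\end{example}

\section{The formal curve and the defining equation}

\subsection{The formal curve}
Let $n=1$ and let $0$ be of infinite type. By \cite[Section 3.2]{KN} (see also
\cite{FLZ}), there is a formal series $\hat\phi(z)=O(z^2)$ with
$\rho(z,\hat\phi(z))=0$ as a formal series in $z,\bar z$. It may diverge. Let
$\Gamma$ be the formal curve $w=\hat\phi(z)$. If $n$ is arbitrary and $P$ is flat,
let $\Gamma=\{w=0\}$.

In both cases, replacing $w$ by $w-\hat\phi(z)$ if necessary, we have formally
$\Gamma=\{w=0\}$ and $\rho=u+\re(wR)$ with $R(0)=0$. Let $\gamma$ be a formal
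holomorphic map with $\gamma(0)=0$ and $\rho\circ\gamma=0$. The lowest
homogeneous part of $w\circ\gamma$ would have zero real part, so
$w\circ\gamma=0$. This has two consequences.

First, every $f\in\Aut(M,0)$ preserves $\Gamma$. Thus, in these coordinates,
\begin{equation}\label{form}
f(z,w)=\big(g(z)+O(w),\ wh(z)+O(w^2)\big),
\end{equation}
with $dg(0)=\Lambda(f)$ and $h(0)=\mu(f)$. Second, for $n=1$, a complex curve in
$M$ through $0$ must be $\Gamma$. If $\hat\phi$ converges, we use holomorphic
coordinates in which $\hat\phi=0$. Then $P$ is flat, and $M$ is minimal exactly
when the germ $P$ is not zero.

\subsection{Two identities}
Suppose that $P$ is flat. Multiply $\rho$ by $2(1+Q(z,0)^2)^{-1/2}$. This
multiplies $P$ by a positive smooth function, and we keep the same letters. Then
\begin{equation}\label{rho}
\rho=P(z)+e^{i\theta(z)}w+e^{-i\theta(z)}\bar w+O(|w|^2),
\end{equation}
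where $\theta$ is smooth and real, with $\theta(0)=0$.

Let $I$ be the ideal of smooth germs generated by $P$ and its first derivatives.
We write $\chi_1\equiv\chi_2$ when $\chi_1-\chi_2$ agrees on $V=\{P\ne0\}$ with a
member of $I$. Members of $I$ are flat. If $P\ge0$ they are $O(\sqrt P)$, by the
elementary inequality $|dP|^2\le CP$.

For $f\in\Aut(M,0)$ we have $\rho\circ f=\kappa\rho$ with $\kappa$ smooth and real.
Put $\kappa_0(z)=\kappa(z,0)$, so that $\kappa_0(0)=\mu(f)$. Comparing the constant
terms and the coefficients of $w$ gives
\begin{equation}\label{basic}
P\circ g=\kappa_0P,\qquad \kappa_0\equiv h\,e^{i(\theta\circ g-\theta)}.
\end{equation}
Here we used that $(dP)\circ g$ has coefficients in $I$, as one sees by
differentiating the first identity.

For $n=1$ the same computation can be made with formal series, in any formal
coordinates in which $\Gamma=\{w=0\}$. Then $P=0$, so
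$he^{i(\theta\circ g-\theta)}$ is real. Equating it with its conjugate and setting
$\bar z=0$, we obtain
\begin{equation}\label{cob}
h=\mu(f)\,e^{\psi-\psi\circ g},\qquad \psi:=2i\theta|_{\bar z=0}\in\CC[[z]].
\end{equation}

\section{Automorphisms and tangent vector fields in $\CC^2$}

\subsection{Technical lemmas}
The first two lemmas hold in any dimension.

\begin{lemma}\label{contr}
Let $P\ne0$ be a flat germ on $(\CC^n,0)$. Let $g$ be a biholomorphic germ fixing
$0$ with $P\circ g=\kappa_0P$, where $\kappa_0$ is continuous and
$\kappa_0(0)\ne0$.
\begin{itemize}
\item[(i)] Some eigenvalue of $dg(0)$ has modulus at least $1$.
\item[(ii)] If $P(z)>0$ for $z\ne0$, then $\kappa_0(0)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise take a small $z$ with $P(z)\ne0$. Then $g^j(z)\to0$ exponentially,
while $|P(g^j(z))|\ge C^{-j}|P(z)|$. This contradicts flatness.

(ii) Clearly $\kappa_0(0)>0$. If it is not $1$, we may assume that it is less than
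$1$, by passing to $g^{-1}$. The sets $\{P<\epsilon\}$ form a neighborhood basis
of $0$. For small $\epsilon$ they are mapped into themselves, and $g^j\to0$
uniformly on them. So $dg(0)^j\to0$, contrary to (i).
\end{proof}

We identify a holomorphic map $a:(\CC^n,0)\to\CC^n$ with the vector field
$\sum a_j\partial_{z_j}$. We write $a[\chi]$ and $\bar a[\chi]$ for the derivatives
of $\chi$ along this field and along its conjugate.

\begin{lemma}\label{lead}
Let $P\ne0$ be flat, and suppose that $n=1$ or that {\rm(1)} holds. Let
$\id\ne f\in\Aut(M,0)$ have $g=\id$. Then there are a holomorphic vector field
$a\ne0$, a holomorphic function $b$ and a smooth function $c$ such that
\begin{equation}\label{three}
a[P]=cP\ \text{ on }V,\qquad c\equiv b+i\,a[\theta],\qquad
\re\big(e^{-i\theta}(c+i\,a[\theta])\big)\equiv0 .
\end{equation}
\end{lemma}

\begin{proof}
Under either hypothesis, a holomorphic germ that is $\equiv0$ is zero. By
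\eqref{basic}, $\kappa_0=1$ on $V$, and hence $h=1$. So for some $m\ge1$ and some
$(a,b)\ne(0,0)$,
$$
f=\big(z+w^ma(z)+O(w^{m+1}),\ w+w^{m+1}b(z)+O(w^{m+2})\big).
$$
Expand $\rho\circ f-\rho=(\kappa-1)\rho$ in $w,\bar w$ at a point $z\in V$. By
\eqref{rho}, the left side is $2\re(a[P]w^m)+O(|w|^{m+1})$. Since
$\rho(z,0)\ne0$, it follows that
$$
\kappa-1=2\re(cw^m)+O(|w|^{m+1}),\qquad a[P]=cP,
$$
where $c=\partial_w^m\kappa(z,0)/m!$ is smooth near $0$.

Now consider the terms of degree $m+1$. Those coming from $P$ on the left
involve first derivatives of $P$ and, if $m=1$, also $a[a[P]]$, $\bar a[a[P]]$ and
their conjugates. As $a[P]=cP$ on the open set $V$, all of them are $\equiv0$.
Therefore, coefficient by coefficient,
$$
\re\big(e^{i\theta}(b+i\,a[\theta])w^{m+1}-ie^{-i\theta}a[\theta]\,w^m\bar w\big)
\equiv\re\big(ce^{i\theta}w^{m+1}+ce^{-i\theta}w^m\bar w\big).
$$
The coefficient of $w^{m+1}$ gives the second relation in \eqref{three}. Setting
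$w=1$ then gives the third. Finally, $a=0$ would give $c=0$ on $V$ and hence
$b=0$, which is excluded.
\end{proof}

For the rest of this subsection and the next, $(M,0)\subset\CC^2$ is minimal and
of infinite type.

\begin{lemma}\label{fix}
If $f\in\Aut(M,0)$ and the formal map $g$ in \eqref{form} is the identity, then
$f=\id$.
\end{lemma}

\begin{proof}
Suppose that $f\ne\id$. Then $\Gamma$ is a formal branch of the proper analytic
set $\{f=\id\}$, so it converges by Puiseux's theorem. Thus we may take $P\ne0$
flat, and Lemma \ref{lead} applies. Here $a$ is a nonzero holomorphic function.
Since flat functions are $O(|a|)$, we get
$$
P_z/P=b/a+O(1)\quad\text{on }V .
$$
In particular the gradient of $\log|P|$ is bounded on $V$ near each point of a
small punctured disc. So $V$ is open and closed in that punctured disc, and hence
is all of it.

Write $b/a=R'+O(1/z)$, where $R$ is a polynomial in $1/z$ without constant term.
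The gradient of $\log|P|-2\re R$ is $O(1/|z|)$, and $\re R$ has mean zero on
circles about $0$. So the mean of $\log|P|$ on $|z|=r$ is $O(\log(1/r))$. This
contradicts flatness.
\end{proof}

In the next lemma we construct parabolic curves attached to $\Gamma$. Their
existence is known \cite{LS}. We give a direct construction, because we need them
on wide sectors and we need to know that they lie in $M$.

\begin{lemma}\label{para}
If $f\in\Aut(M,0)$ and $\Lambda(f)=\mu(f)=1$, then $g=\id$.
\end{lemma}

\begin{proof}
Suppose not. After scaling $z$ we have $g=z-z^{k+1}/k+\cdots$ with $k\ge1$, and
\eqref{cob} gives $h=1+O(z^{k+1})$. Put $q=k+2$ and $N=2k+3$. By a polynomial
change of $w$ we arrange that $\hat\phi=O(z^N)$. Write $M$ as $u+F(z,v)=0$, so that
$F(z,0)=O(|z|^N)$, and write $f=(f_1,w+R)$. By \eqref{form}, on the horn
$|w|\le|z|^q$ we have
$$
f_1^{-k}=z^{-k}+1+O(|z|),\qquad |R|\le C|z|^N .
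$$
Let $\Sigma$ be one of the $k$ sectors $\{0<|z|<r,\ |\arg z^k|<2\pi/3\}$, with $r$
small. Consider any sequence $(z_j,w_j)_{j\ge0}$ in the horn with $z_0\in\Sigma$
and $z_{j+1}=f_1(z_j,w_j)$. By induction $|z_j^{-k}-z_0^{-k}-j|\le j/10$, so
$|z_j|^{-k}$ is comparable to $|z_0|^{-k}+j$. Consequently
\begin{equation}\label{sum}
\sum_{l\ge j}|R(z_l,w_l)|\le C|z_j|^{q+1}\le C'r|z_j|^q .
\end{equation}

{\it Step 1: a holomorphic graph.} Given $z_0\in\Sigma$ and $y=(y_j)$ in the unit
ball of $\ell^\infty$, define such a sequence recursively by $w_j=z_j^qy_j$. Set
$$
(Ty)_j=-z_j^{-q}\sum_{l\ge j}R(z_l,w_l).
$$
Each coordinate is holomorphic in $(z_0,y)$, and $\|Ty\|\le C'r$ by \eqref{sum}.
By Cauchy's estimates, $T$ is a contraction of the closed ball of radius $1/2$.
Its fixed point is the uniform limit of the iterates of $0$, so it depends
holomorphically on $z_0$. Since $w_j\to0$, the equation $Ty=y$ says exactly that
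$(z_j,w_j)$ is an orbit of $f$. Hence for each $z_0\in\Sigma$ there is exactly one
$w_0=\phi(z_0)$ whose forward orbit stays in $\{|w|\le|z|^q/2\}$, and $\phi$ is
holomorphic.

{\it Step 2: the graph lies in $M$.} Given $z_0\in\Sigma$ and $s=(s_j)$ in the cube
$[-\frac14,\frac14]^{\mathbb N}$, define a sequence of points of $M$ instead by
$$
v_j=|z_j|^qs_j,\qquad w_j=-F(z_j,v_j)+iv_j,\qquad z_{j+1}=f_1(z_j,w_j).
$$
These points satisfy $|w_j|\le|z_j|^q/2$. By \eqref{sum}, the formula
$$
(T's)_j=-|z_j|^{-q}\im\sum_{l\ge j}R(z_l,w_l)
$$
defines a self-map of the cube, continuous in the product topology. It has a
fixed point by Schauder's theorem. At a fixed point, $f(z_j,w_j)$ and
$(z_{j+1},w_{j+1})$ are points of $M$ with the same $z$ and $v$, so they coincide.
By Step 1, $(z_0,\phi(z_0))=(z_0,w_0)\in M$.

{\it Step 3: gluing.} The same argument for $f^{-1}$ gives holomorphic graphs in
$M$ over the sectors $\Sigma$ rotated by $\pi/k$. The $2k$ sectors cover a
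punctured disc. Differentiating $\re\phi+F(z,\im\phi)=0$ gives
$$
\phi'=\frac{-2F_z}{1-iF_v}\,(z,\im\phi).
$$
Along a ray from $0$ this is an ordinary differential equation with Lipschitz
right side, and all our functions $\phi$ have initial value $0$. So they agree on
overlaps and define a holomorphic function on a disc, whose graph lies in $M$.
This contradicts minimality.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Injectivity follows from Lemmas \ref{para} and \ref{fix}. It remains to exclude
$|\lambda|<1$, where $\lambda=\Lambda(f)$; the case $|\lambda|>1$ follows by
inversion.

If $|\lambda|<1$, then $g$ is formally linearizable. So $\Gamma$ has a formal
parametrization $\hat\gamma$ fixed by the operator
$\Phi\gamma(t)=f^{-1}(\gamma(\lambda t))$. We recall Poincar\'e's argument that
$\hat\gamma$ converges. Choose $N$ with $\|df(0)^{-1}\|\,|\lambda|^N<1/2$, and let
$\gamma_N$ be the Taylor polynomial of $\hat\gamma$ of degree $N$. On a small disc,
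$\Phi$ is a contraction of the set of holomorphic $\gamma$ with
$\sup|t|^{-N}|\gamma-\gamma_N|\le1$. Its fixed point has Taylor series
$\hat\gamma$, because a lowest term $et^j$ of the difference would satisfy $j\ge N$
and $e=\lambda^jdf(0)^{-1}e$.

So $\Gamma$ converges, and we may take $P\ne0$ flat. Now \eqref{basic} contradicts
Lemma \ref{contr}(i). \hfill$\Box$

\subsection{Sectorial coordinates}
Let $X$ satisfy (b) with $\mu=1$. Put
$$
A(z)=\frac{z^{k+1}}{1+\nu z^k},\qquad \zeta(z)=-\frac1{kz^k}+\nu\log z .
$$
The complex flow $\varphi_t$ of $A\partial_z$ is translation by $t$ in the variable
$\zeta$. For $j\in\mathbb Z/2k$ and $0<\delta<\pi/4$ let
$$
S_j=\{0<|z|<r,\ j\pi-\delta<k\arg z<(j+1)\pi+\delta\},\qquad
\Delta_r=\{|w|<r\}.
$$
We decrease $r$ and $\delta$ when necessary. Asymptotic expansions are in powers
of $z$, uniformly in $w$; on smaller sectors and discs they may be
differentiated.

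We use the theorem of Hukuhara, Kimura and Matuda, applied to Dulac's prepared
form of a saddle-node (\cite{HKM}; see also \cite{MR}). It reads as follows.

{\it If $X$ has eigenvalues $0,1$ and its foliation is formally equivalent to that
of $A\partial_z+w\partial_w$, then there are holomorphic coordinates $(z,w)$, a
holomorphic germ $U$ with $U(0)=1$, and holomorphic functions $y_j$ on
$S_j\times\Delta_r$ such that
$$
Xz=UA(z),\qquad Xy_j=Uy_j .
$$
The $y_j$ have a common asymptotic expansion
$\hat y=w+\sum_{l\ge1}c_l(w)z^l$, with $c_l$ holomorphic on $\Delta_r$ and
$c_1(0)=0$.}

The factor $U$ is removed by solving a homological equation, as in Teyssier
\cite{T}.

\begin{lemma}\label{sect}
There are holomorphic functions $Z_j,W_j$ on $S_j\times\Delta_r$, with asymptotic
expansions independent of $j$, such that
$$
XZ_j=A(Z_j),\quad XW_j=W_j,\quad Z_j=z+O(z^2),\quad W_j=w+O(|z|^2+|w|^2).
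$$
\end{lemma}

\begin{proof}
By (b) there is a formal series $\hat W$ with $X\hat W=\hat W$ and
$d\hat W(0)\ne0$. Expand $\hat W=\sum e_m(z)\hat y^m$ and
$U=\sum U_m(z)\hat y^m$. From $U_0Ae_0'=e_0$ we get $e_0=0$. Then $e_1(0)\ne0$, and
$U_0(Ae_1'+e_1)=e_1$ gives $U_0=1+O(z^{k+1})$.

Fix $j$ and use $(z,y)$, $y=y_j$, as coordinates. Write
$1/U-1=\sum_{m\ge0}g_m(z)y^m$, so that $g_0=O(z^{k+1})$. In the variable $\zeta$,
the set $S_j$ is asymptotically a sector of opening $\pi+2\delta$, bisected by a
half of the imaginary axis. Let $L$ be the ray $\arg t=\pm2\pi/3$ in the same half
plane, oriented towards infinity. For $z$ in a slightly smaller sector and
$t\in L$, we have $\varphi_t(z)\in S_j$ and $|\varphi_t(z)|\le C|z|$. Define
$$
\tau_0=\int_0^z\frac{g_0}{A}\,dz,\qquad
\tau_m=-\int_Le^{mt}g_m(\varphi_t(z))\,dt\quad(m\ge1).
$$
With $D=A\partial_z$ we have $D\tau_m+m\tau_m=g_m$. Cauchy's estimates give
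$|D^Ng_m|\le C_NR^m|z|^N$, with $R$ independent of $m$ and $N$. Integration by
parts therefore yields, for $m\ge1$,
$$
\tau_m=\sum_{l<N}(-1)^lm^{-l-1}D^lg_m+O(R^m|z|^N),
$$
uniformly in $m$. So $\tau=\sum\tau_my^m$ converges for small $y$ and has an
asymptotic expansion independent of $j$. It satisfies $\tau=O(|z|+|y|)$ and
$X\tau=1-U$. The functions $Z_j=\varphi_\tau(z)$ and $W_j=ye^\tau$ have the required
properties.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
{\it Necessity of {\rm(a)} or {\rm(b)}.} Let $M$ be minimal and of infinite type,
and let $f_t$ be the flow of $X\in\hol_0(M,0)$. By Theorem \ref{T1},
$\Lambda(f_t)=e^{i\beta t}$ and $\mu(f_t)=e^{\mu t}$ with $\beta,\mu$ real, and the
linear map $X\mapsto(\beta,\mu)$ is injective. Assume that $X\ne0$.

Suppose that $\beta\ne0$. The restriction of $X$ to $\Gamma$ is a formal field in
one variable with eigenvalue $i\beta$, so it is formally linearizable. Thus
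$f_{2\pi/\beta}$ is the identity on $\Gamma$, and by Lemma \ref{fix} it is the
identity. Hence $\mu=0$, and the average of $df_t(0)^{-1}\circ f_t$ over a period
linearizes $X$. We obtain coordinates with $X=i\beta z\partial_z$ and
$T^c_0M=\{w=0\}$. After a rotation of $w$, the germ is a graph \eqref{def}. It is
rotationally symmetric, and so is $\Gamma$. Therefore $\hat\phi=0$ and $P$ is flat.

Suppose that $\beta=0$, so that $\mu\ne0$. By the Poincar\'e--Dulac theorem there
are formal coordinates in which
$$
X=a(z)\partial_z+wb(z)\partial_w,\qquad a=O(z^2),\quad b(0)=\mu .
$$
The curve $\Gamma$ is invariant and tangent to the kernel of $dX(0)$. So it is a
graph $w=\hat\phi(z)$ with $a\hat\phi'=b\hat\phi$, which forces $\hat\phi=0$. By
Lemma \ref{fix}, $a\ne0$. The flow has the form $(g_t(z),h_t(z)w)$, so \eqref{cob}
shows that $W=we^{\psi(z)}$ satisfies $W\circ f_t=e^{\mu t}W$. In the coordinates
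$(z,W)$ we have $X=a\partial_z+\mu W\partial_W$. A formal change of $z$ brings
$\mu^{-1}a\partial_z$ to its usual normal form $A\partial_z$, and (b) follows.

The image of $X\mapsto(\beta,\mu)$ is thus a linear subspace contained in the
union of the two axes. Hence $\hol_0(M,0)=\RR X$.
\medskip

{\it The shape of $M$ in case {\rm(b)}.} We may assume that $\mu=1$. Suppose first
that $P$ is flat. For $f=f_1$, the germ $g$ is tangent to the identity and differs
from it. By the Leau--Fatou theorem there is a sector on which $g^j\to0$ within a
prescribed neighborhood of $0$. Since $\kappa_0(0)=e>1$, \eqref{basic} gives
$|P|\le|P\circ g^j|\to0$ on this sector. So $P$ vanishes there.

For the assertion on the Levi form, use the coordinates of Lemma \ref{sect}. The
kernel of $dX(0)$ is $T^c_0M=\{w=0\}$. Multiplying $w$ and the $W_j$ by a constant,
we may assume that $T_0M=\{u=0\}$. Fix $j$. The functions $Z_j/z$ and $W_j$ have
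bounded derivatives of all orders, so they extend smoothly to a neighborhood of
$0$. This extends $(Z_j,W_j)$ to a local diffeomorphism $(Z,W)$ tangent to the
identity, with $Z=z(1+o(1))$. The image of $M$ is a graph
$$
\re W=G(Z,\im W),\qquad G(0)=0,\quad dG(0)=0 .
$$
Over a slightly smaller sector, again denoted by $S_j$, the field
$A(Z)\partial_Z+W\partial_W$ is tangent to this graph.

Let $Z$ be small and lie in a fixed closed subsector of
$\{j\pi<k\arg Z<(j+1)\pi\}$. The real trajectory $\varphi_t(Z)$ is a horizontal
line in the variable $\zeta$. It stays in $S_j$, is $O(|Z|)$, and tends to $0$ as
$t\to\pm\infty$. Invariance gives
$$
G(\varphi_t(Z),e^ts)=e^tG(Z,s)
$$
for small $s$ and $t\le0$. If $s=0$ it holds for all real $t$, since the left side
stays small and the trajectory cannot leave the neighborhood. Letting
$t\to+\infty$ gives $G(Z,0)=0$. Differentiating in $s$ and letting $t\to-\infty$
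gives $G_s(Z,s)=G_s(0,0)=0$. So over this subsector $M$ is the Levi flat
hypersurface $\re W_j=0$. Such subsectors exhaust all but $2k$ directions, which
proves the density statement.
\medskip

{\it Sufficiency.} In case (a) take $u+e^{-1/|z|^2}=0$. In case (b) assume again
that $\mu=1$. On the overlap $O_j=\{|k\arg z-j\pi|<\delta\}$ of $S_{j-1}$ and $S_j$,
put $T_j=\zeta(Z_j)$. Then $XT_j=1$, so $\im T_j$ is constant along the real flow.
Also
$$
T_j=-\frac{1+o(1)}{kz^k}.
$$
Choose a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.
The invariant function $\chi_j=\chi((-1)^j\im T_j)$ equals $0$ near the edge of
$O_j$ that lies in $S_{j-1}$, and $1$ near the edge that lies in $S_j$. Its
derivatives grow at most like powers of $1/|z|$. Set
$$
W=\chi_jW_j+(1-\chi_j)W_{j-1}\quad\text{over }O_j,
$$
and $W=W_j$ over the part of $S_j$ outside the overlaps. The differences
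$W_j-W_{j-1}$ and all their derivatives vanish to infinite order along $z=0$.
Hence $W$ extends smoothly across $z=0$. Its Taylor series at $0$ is a formal
holomorphic series $\hat W=w+\cdots$, and $(X+\overline X)W=W$.

Next take a test function $\chi_*$ with $\chi_*(0)=1$. Put
$E=\chi_*(\im T_0)e^{\re T_0}$ over $O_0$, and $E=0$ elsewhere. Over $O_0$ we have
$\re T_0\le-|z|^{-k}/C$. So $E$ is smooth and vanishes to infinite order along
$z=0$, and $(X+\overline X)E=E$. Therefore $X$ is tangent to each of the smooth
hypersurfaces
$$
M_s=\{\re W+sE=0\},\qquad s\in\RR .
$$
They are of infinite type, with the same formal curve $\Gamma=\{\hat W=0\}$. If two
of them were nonminimal, then $\Gamma$ would converge and lie in both, so $E$ would
vanish on $\Gamma$. But $\Gamma$ would be a graph over a disc in the $z$-plane. On
this graph $\im T_0$ changes sign over each small arc $O_0\cap\{|z|=\epsilon\}$,
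and $E>0$ where $\im T_0=0$. So $M_s$ is minimal for all but at most one $s$.
\hfill$\Box$

\section{Automorphisms in higher dimension}

Throughout this section (1) and (2) hold. By \eqref{basic} and Lemma
\ref{contr}(ii), $\kappa_0(0)=h(0)=1$ for every $f\in\Aut(M,0)$. Let $B_r$ be the
ball of radius $r$ about $0$ in $\CC^n$, and let $B$ be a fixed small such ball.
The sets
$$
K_\eta=\{z\in\overline B:P(z)\le\eta\}
$$
shrink to $\{0\}$ as $\eta\downarrow0$.

\subsection{Technical lemmas}
The first lemma allows us to use H.~Cartan's iteration argument, although the
maps $g$ have no invariant domain a priori.

\begin{lemma}\label{slow}
Let $S$ be a finite set of maps $g$ arising from $\Aut(M,0)$. For every $k\ge1$ and
$\epsilon>0$, the derivatives of order $k$ at $0$ of all compositions of $N$
members of $S$ are $O(N^{k\epsilon})$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_N\in S$, with corresponding functions $h_1,\dots,h_N$. Put
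$$
G_0=\id,\qquad G_j=g_j\circ\dots\circ g_1,\qquad
r_j=N^{-\epsilon}\Big(1-\frac j{2N}\Big),\qquad \eta=N^{-2}.
$$
We claim that, for large $N$ and $j\le N$, the map $G_j$ is holomorphic on
$B_{r_j}$ with values in $K_\eta$. Cauchy's estimates then give the lemma.

For $j=0$ the claim follows from flatness. Assume it up to some $j<N$. Then
$G_{j+1}$ maps $B_{r_j}$ holomorphically into $B$. The function
$H=\sum_{l\le j}\log h_{l+1}\circ G_l$ is holomorphic on $B_{r_j}$, and $H(0)=0$.
Take logarithms in \eqref{basic} and sum along the orbit. The errors add up to
$O(N\sqrt\eta)=O(1)$, so
$$
\log\frac{P\circ G_{j+1}}{P}=H+i(\theta\circ G_{j+1}-\theta)+O(1)
\quad\text{on }B_{r_j}\setminus\{0\}.
$$
The left side is real, so $|\im H|\le C$. The Schwarz lemma for maps into a strip,
applied on complex lines through $0$, gives $|H|\le C\log N$ on $B_{r_{j+1}}$. There
we obtain
$$
P\circ G_{j+1}\le N^C\sup_{B_{r_0}}P\le\eta
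$$
for large $N$, by flatness. The constants depend only on $M$ and $S$, so the
induction closes.
\end{proof}

\begin{lemma}\label{fixn}
If $f\in\Aut(M,0)$ and $g=\id$, then $f=\id$.
\end{lemma}

\begin{proof}
Otherwise take $a,b,c$ from Lemma \ref{lead}. By continuity $a[P]=cP$ also holds
at $0$. If $a(0)\ne0$, this linear equation would make $P$ vanish along the
trajectory through $0$. So $a$ has finite order $d\ge1$ at $0$. The time $t$ map of
$a$, for $t\in\CC$, multiplies $P$ by a smooth function with value
$e^{2\re(tc(0))}$ at $0$. By Lemma \ref{contr}(ii), $c(0)=0$, and so $b(0)=0$.

Put $\sigma=c+i\,a[\theta]$. By \eqref{three},
$$
\sigma\equiv b+2i\,a[\theta],\qquad \re(e^{-i\theta}\sigma)\equiv0 .
$$
Hence $\re(e^{-i\theta}b)=O(|z|^d)$. Looking at the lowest homogeneous part of $b$,
we get $b=O(|z|^d)$, and then $\sigma=O(|z|^d)$.

The ideal $I$ is stable under conjugation. It is also stable under $\bar a$,
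because $\bar a[P]=\bar cP$. Since $a$ and $\bar a$ commute, both
$\bar a[c]=\bar a[a[\log P]]$ and $\bar a[a[\theta]]$ are real on $V$. On the other
hand $\bar a[c]\equiv i\,\bar a[a[\theta]]$ by \eqref{three}. Therefore
\begin{equation}\label{harm}
\bar a[a[\theta]]\equiv0,\qquad \bar a[\sigma]\equiv0 .
\end{equation}

For small $r$ choose $z_0$ with $|z_0|=r$ and $|a(z_0)|\ge r^d/C$. Here and below
the constants are independent of $r$. Put $\eta=r^{4d}$. Let $T>0$ be the largest
radius such that the complex trajectory $z(t)$ of $a$ with $z(0)=z_0$ exists on
$|t|<T$ and stays in $K_\eta$. By Cauchy's estimate, $T\le Cr^{-d}$.

Regard $\theta,\sigma,c,P$ as functions of $t$ on this disc, where $a$ and $\bar a$
become $\partial_t$ and $\partial_{\bar t}$. Members of $I$ are $O(r^{2d})$ there. By
\eqref{harm}, $\theta$ is the sum of a bounded harmonic function and a Green
potential with gradient $O(r^{2d}T)=O(1/T)$. Since $a[\theta]$ is also bounded,
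\begin{equation}\label{e1}
|\partial_t\theta|\le C\min\big(1,(T-|t|)^{-1}\big).
\end{equation}
Likewise, subtracting a Cauchy transform gives $\sigma=\sigma^*+O(r^d)$ with
$\sigma^*$ holomorphic in $t$. As $\theta$ is small and
$\re(e^{-i\theta}\sigma)=O(r^{2d})$, we have
$|\re\sigma^*|\le\frac12|\im\sigma^*|+Cr^d$. So $3C^2r^{2d}-(\sigma^*)^2$ has positive
real part, and its value at $t=0$ is $O(r^{2d})$. The Schwarz lemma for the half
plane gives
\begin{equation}\label{e2}
|\sigma|\le Cr^d\Big(\frac T{T-|t|}\Big)^{1/2}.
\end{equation}
Now $\partial_t\log P=c=\sigma-i\partial_t\theta$. Integrating \eqref{e1} and
\eqref{e2} along radii, we find
$$
\log P(z(t))\le\log P(z_0)+C\log(1/r)\qquad(|t|<T).
$$
By flatness, $P(z(t))\le\eta/2$ on the whole disc once $r$ is small. The trajectory
then extends to a larger disc with values in $K_\eta$, contrary to the choice of
$T$.
\end{proof}

The last lemma is purely linear. The averaging in its proof is a standard device
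for affine isometric actions; compare \cite{GuK}.

\begin{lemma}\label{unit}
Let $\mathcal G\subset GL_n(\CC)$ be a group. Suppose that, for every finite
$S\subset\mathcal G$, the products of $N$ members of $S$ have norm $o(\sqrt N)$.
Then $\mathcal G$ preserves a positive definite Hermitian form.
\end{lemma}

\begin{proof}
A finitely generated subgroup whose space of invariant Hermitian forms has least
dimension has the same invariant forms as $\mathcal G$. So we may assume that
$\mathcal G$ is generated by a finite set $S=S^{-1}$. All eigenvalues of elements of
$\mathcal G$ have modulus one, so the traces are bounded. If $\mathcal G$ is
irreducible, it spans all matrices by Burnside's theorem. It is then bounded, and
we are done.

Otherwise, by induction on $n$, there is a basis in which its elements have the
form $\left(\begin{smallmatrix}U_1&Y\\0&U_2\end{smallmatrix}\right)$ with $U_1,U_2$
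unitary. The formula $x\mapsto(U_1x+Y)U_2^{-1}$ defines an action by affine
isometries on rectangular matrices with the Hilbert--Schmidt norm. A fixed point
gives an invariant complement, and hence an invariant positive form.

Let $e(x)$ be the mean of $|sx-x|^2$ over $s\in S$. This nonnegative quadratic
polynomial has a minimum point $x_0$. The equation $de(x_0)=0$ says that $x_0$ is
the mean of the points $sx_0$. By induction on $N$, the mean of
$|s_1\cdots s_Nx_0-x_0|^2$ over $S^N$ equals $Ne(x_0)$. By hypothesis it is $o(N)$.
So $e(x_0)=0$, and $x_0$ is fixed.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Suppose that $\Lambda(f)$ is the identity. If $g=z+g_{(k)}+\cdots$, with
$g_{(k)}\ne0$ homogeneous of degree $k\ge2$, then $g^N=z+Ng_{(k)}+\cdots$. This
contradicts Lemma \ref{slow} for $\epsilon<1/k$. So $g=\id$, and $f=\id$ by Lemma
\ref{fixn}. Thus $\Lambda$ is injective. By Lemma \ref{slow} with $k=1$ and Lemma
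\ref{unit}, its image lies in a conjugate of $U(n)$.

Applying this to flows gives the embedding of $\hol_0(M,0)$ in $\mathfrak u(n)$.
Finally, if $\Lambda(f_t)$ is periodic, then so is $f_t$, and the average of
$df_t(0)^{-1}\circ f_t$ over a period linearizes the field. \hfill$\Box$

\end{document}
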